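\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amsfonts,bm}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\bal{\bm{\alpha}}
\def\bbe{\bm{\beta}}
\def\ba{\mathbf{a}}

\title{On the finiteness of the $p$--adic Jacobi--Perron algorithm:\\ a proof by descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Murru and Terracini defined a Jacobi--Perron algorithm over $\QQ_p$, for $p$ an odd prime, and showed that it stops on every rational input. In this paper, we give a proof of their theorem that takes a few lines. In any dimension, each step after the first multiplies the ordinary height of the vector of complete quotients by less than $\frac12+\frac1p$. This also bounds the number of steps independently of the dimension. Moreover, we deduce their three theorems on the convergence of $p$--adic multidimensional continued fractions (MCFs), together with an explicit rate, from a single contraction estimate.
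\end{abstract}

\section{Introduction}

The continued fraction of a rational number is finite because the integers handled by the Euclidean algorithm get smaller at each division. Jacobi \cite{Jac} and Perron \cite{Per} extended the continued fraction algorithm to vectors $\bal_0=(\alpha_0^{(1)},\ldots,\alpha_0^{(m)})$ by means of the iteration
\begin{equation}\label{eq:alg}
\begin{cases}
a_n^{(i)}=s(\alpha_n^{(i)}),\quad i=1,\ldots,m,\\[4pt]
\bal_{n+1}=\cfrac{1}{\alpha_n^{(m)}-a_n^{(m)}}\,\left(1,\ \alpha_n^{(1)}-a_n^{(1)},\ \ldots,\ \alpha_n^{(m-1)}-a_n^{(m-1)}\right),
\end{cases}
\end{equation}
where $s$ is the floor function. The iteration stops as soon as $\alpha_n^{(m)}=a_n^{(m)}$.

Over $\QQ_p$ there are several substitutes for the floor function, see the survey \cite{Rom}. Ruban \cite{Rub1}, \cite{Rub2} truncated the $p$--adic expansion with digits $0,\ldots,p-1$, and with this choice a rational number may have an infinite continued fraction. Browkin \cite{Bro} took the digits in $\left(-\frac p2,\frac p2\right)$ and proved finiteness on $\QQ$ for $m=1$. Lager \cite{Lag} studied the corresponding Euclidean algorithm.

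Murru and Terracini \cite{MT} considered \eqref{eq:alg} with Browkin's function in any dimension. After three theorems on convergence, they obtained their main result \cite[Theorem 5]{MT}: \emph{the algorithm stops for every $\bal_0\in\QQ^m$.} Their proof writes the algorithm in homogeneous coordinates and eliminates all the coordinates but the last, which leaves a recurrence of order $m+1$. It then removes the powers of $p$ from the terms, compares $m+2$ consecutive valuations, and bounds each resulting integer by the largest of its $m+1$ predecessors times
$$\frac1{p^{m+1}}+\frac12\sum_{k=0}^{m-1}\frac1{p^k}.$$
The same estimate underlies the finiteness results of \cite{MT2}. The same recurrence gives logarithmic bounds for the number of steps in \cite{MT3}, for $m=2$, and in \cite[Proposition 4.3]{CMT}, for $m=1$.

In this paper, we show that the elimination, and everything that follows it, can be omitted. If all the coordinates are kept, one step enlarges them by a factor less than $1+\frac p2$, and from the second step on it makes all of them divisible by $p$. Hence the height $H$ satisfies
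$$H(\bal_{n+1})<\left(\frac12+\frac1p\right)H(\bal_n)\qquad (n\geq1),$$
and the theorem follows. The argument looks at a single step, and the dimension plays no role in it.

Descent and heights are familiar tools in dimension one. Browkin's proof is itself a descent, and Saito, Tamura and Yasutomi \cite[Section 5]{STY} use a decreasing height on $\QQ$ for a variant of Schneider's algorithm. The work closest to ours is the finiteness criterion over number fields of Capuano, Murru and Terracini \cite[Theorem 4.5]{CMT}, which bounds the Weil height of the complete quotients through a recurrence of order two and operator norms. The criterion is extended in \cite{CCMT}, where the decrease of the height is also stated. The factor $1+\frac p2$ occurs in \cite[Lemma 2]{LMS} as a bound for the growth of convergents. All these arguments concern $m=1$. Our contribution is to observe that the plain height decreases in every dimension, and that this can be read directly from \eqref{eq:alg}.

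In Section \ref{sec:formal}, we fix the notation for MCFs. In Section \ref{sec:conv}, we give short proofs of the convergence results \cite[Theorems 1, 2 and 3]{MT}. There we use contracting inverse branches, a method applied in \cite[Section 3]{STY} to another class of $p$--adic algorithms; a weighted norm adapts it to the present case and yields strong convergence at the same time. In Section \ref{sec:alg}, we prove the finiteness theorem (Theorem \ref{thm:main}) and present some examples. Section \ref{sec:alg} can be read on its own.

Throughout the paper, $m\geq1$ is an integer, $|\cdot|$ is the $p$--adic norm and $|\cdot|_\infty$ is the Euclidean norm. The prime $p$ is arbitrary in Sections \ref{sec:formal} and \ref{sec:conv}, and odd in Section \ref{sec:alg}.

\section{Multidimensional continued fractions as compositions of maps}\label{sec:formal}

Following \cite{MT}, an infinite MCF of dimension $m$ is given by \emph{partial quotients} $a_n^{(i)}\in\QQ_p$, for $i=1,\ldots,m+1$ and $n\geq0$, with $a_0^{(m+1)}=1$. They need not come from an algorithm; in the case of \eqref{eq:alg}, one takes $a_n^{(m+1)}=1$ for all $n$. We write $\ba_n=(a_n^{(1)},\ldots,a_n^{(m)})$. The \emph{convergents} are
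$$\mathbf Q_n=\left(\frac{A_n^{(1)}}{A_n^{(m+1)}},\ldots,\frac{A_n^{(m)}}{A_n^{(m+1)}}\right),$$
where $A_{-j}^{(i)}=\delta_{ij}$ for $i,j=1,\ldots,m+1$ and $A_n^{(i)}=\sum_{j=1}^{m+1}a_n^{(j)}A_{n-j}^{(i)}$ for $n\geq0$.

Let $\mathbf A_n$ be the column with entries $A_n^{(1)},\ldots,A_n^{(m+1)}$, and put
$$\mathcal A_n=\begin{pmatrix} a_n^{(1)}&1&\cdots&0\\ \vdots&\vdots&\ddots&\vdots\\ a_n^{(m)}&0&\cdots&1\\ a_n^{(m+1)}&0&\cdots&0\end{pmatrix}.$$
The recurrence says that $\mathcal A_0\cdots\mathcal A_n$ has columns $\mathbf A_n,\ldots,\mathbf A_{n-m}$. In particular,
\begin{equation}\label{eq:column}
\mathbf A_n=\mathcal A_0\cdots\mathcal A_n\,(1,0,\ldots,0)^T.
\end{equation}
For $n\geq1$ and $t=(t_1,\ldots,t_m)\in\QQ_p^m$ with $a_n^{(1)}+t_1\neq0$, we define $\varphi_n(t)\in\QQ_p^m$ by
$$\varphi_n(t)_i=\frac{a_n^{(i+1)}+t_{i+1}}{a_n^{(1)}+t_1},\qquad i=1,\ldots,m.$$
Here and below, the $(m+1)$--th coordinate of a vector of $\QQ_p^m$ named $t$, $u$ or $\bbe_n$ is understood to be $0$. Then
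\begin{equation}\label{eq:action}
\mathcal A_n\begin{pmatrix}1\\ t\end{pmatrix}=(a_n^{(1)}+t_1)\begin{pmatrix}1\\ \varphi_n(t)\end{pmatrix}\quad (n\geq1),\qquad
\mathcal A_0\begin{pmatrix}1\\ t\end{pmatrix}=\begin{pmatrix}\ba_0+t\\ 1\end{pmatrix}.
\end{equation}

\section{Convergence of $p$--adic multidimensional continued fractions}\label{sec:conv}

The convergence conditions of \cite{MT} are
\begin{equation}\label{eq:cond}
|a_n^{(1)}|\geq1,\qquad |a_n^{(i)}|<|a_n^{(1)}|\quad (i=2,\ldots,m+1),\qquad\text{for all } n\geq1.
\end{equation}
We give $\QQ_p^m$ the norm $\|t\|=\max_{1\leq i\leq m}p^{i/m}|t_i|$, for which the compact set $D=(p\ZZ_p)^m$ has diameter~$1$.

\begin{lemma}\label{lem:contr}
If \eqref{eq:cond} holds, then every $\varphi_n$ maps $D$ into itself, and
$$\|\varphi_n(t)-\varphi_n(u)\|\leq\frac{p^{-1/m}}{|a_n^{(1)}|}\,\|t-u\|\qquad\text{for all } t,u\in D.$$
\end{lemma}

\begin{proof}
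For $t\in D$ and $1\leq i\leq m$, we have $|a_n^{(1)}+t_1|=|a_n^{(1)}|>|a_n^{(i+1)}+t_{i+1}|$, so that $\varphi_n(t)\in D$. Moreover,
$$(a_n^{(1)}+t_1)\left(\varphi_n(t)_i-\varphi_n(u)_i\right)=(t_{i+1}-u_{i+1})-\varphi_n(u)_i\,(t_1-u_1).$$
Since $|\varphi_n(u)_i|\leq p^{-1}\leq p^{-i/m}$, both terms on the right have norm at most $p^{-(i+1)/m}\|t-u\|$. Multiplying by $p^{i/m}/|a_n^{(1)}|$ gives the inequality.
\end{proof}

\begin{theorem}\label{thm:conv}
If \eqref{eq:cond} holds, then the convergents $\mathbf Q_n$ are well defined and tend to a limit $\bal\in\QQ_p^m$. The convergence is strong: for $n\geq0$ and $i=1,\ldots,m$,
\begin{equation}\label{eq:rate}
\left|A_n^{(i)}-\alpha^{(i)}A_n^{(m+1)}\right|\leq p^{-(n+i)/m}.
\end{equation}
\end{theorem}

\begin{proof}
Put $\Phi_n(t)=\ba_0+\varphi_1\circ\cdots\circ\varphi_n(t)$ and $P_n=\prod_{h=1}^n|a_h^{(1)}|\geq1$. By Lemma \ref{lem:contr}, the compact sets $\Phi_n(D)$ are nested and have diameter at most $p^{-n/m}/P_n$. Thus they have exactly one common point $\bal$. Applying \eqref{eq:action} to the factors of \eqref{eq:column}, from right to left, we find
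$$\mathbf A_n=c\begin{pmatrix}\Phi_n(0)\\ 1\end{pmatrix},$$
where $c$ is a product of one element of $a_h^{(1)}+p\ZZ_p$ for each $h=1,\ldots,n$. Hence $|A_n^{(m+1)}|=|c|=P_n$ and $\mathbf Q_n=\Phi_n(0)\in\Phi_n(D)$. It follows that $\|\mathbf Q_n-\bal\|\leq p^{-n/m}/|A_n^{(m+1)}|$, which gives both the convergence and \eqref{eq:rate}.
\end{proof}

Next, we identify the limit when the partial quotients are produced by an algorithm.

\begin{theorem}\label{thm:input}
Consider an infinite MCF and vectors $\bal_n\in\QQ_p^m$, and put $\bbe_n=\bal_n-\ba_n$. Suppose that, for all $n\geq0$,
$$\bbe_n\in D,\qquad 0<|\beta_n^{(m)}|\leq|a_{n+1}^{(m+1)}|,\qquad
\bal_{n+1}=\frac{a_{n+1}^{(m+1)}}{\beta_n^{(m)}}\left(1,\beta_n^{(1)},\ldots,\beta_n^{(m-1)}\right).$$
Then \eqref{eq:cond} holds, and the MCF converges strongly to $\bal_0$, at the rate \eqref{eq:rate}.
\end{theorem}

\begin{proof}
For $n\geq1$, the hypotheses give $|\alpha_n^{(1)}|\geq1$ and
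$$a_n^{(1)}+\beta_n^{(1)}=\alpha_n^{(1)},\qquad a_n^{(i+1)}+\beta_n^{(i+1)}=\alpha_n^{(1)}\beta_{n-1}^{(i)}\quad(i=1,\ldots,m).$$
As $\bbe_{n-1},\bbe_n\in D$, we get $|a_n^{(1)}|=|\alpha_n^{(1)}|>|a_n^{(i+1)}|$, which proves \eqref{eq:cond}. The same equations say that $\bbe_{n-1}=\varphi_n(\bbe_n)$. Therefore $\bal_0=\Phi_n(\bbe_n)$ lies in every $\Phi_n(D)$, so it is the limit found in Theorem~\ref{thm:conv}.
\end{proof}

\begin{remark}
Theorem \ref{thm:conv} contains \cite[Theorem 1]{MT}. Theorem \ref{thm:input} contains \cite[Theorems 2 and 3]{MT}, since every infinite expansion considered there satisfies our hypotheses; their further requirement $|\gamma-s(\gamma)|<|\gamma|$ on the floor functions is not needed. (The restriction to infinite expansions is necessary, by \cite[Example 2]{MT}.) For the algorithm \eqref{eq:alg} with $m=2$, the rate \eqref{eq:rate} was obtained in \cite[Section 3.1]{MT3}.
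\end{remark}

\section{The $p$--adic Jacobi--Perron algorithm on rational inputs}\label{sec:alg}

\subsection{The Browkin function and the height}

From now on, $p$ is odd.

\begin{definition}[\cite{Bro}, \cite{MT}]
Expand $\gamma\in\QQ_p$ as $\sum_{j\geq k}c_jp^j$, with integer digits $|c_j|_\infty\leq\frac{p-1}2$. The \emph{Browkin function} is $s(\gamma)=\sum_{k\leq j\leq0}c_jp^j$. The \emph{$p$--adic Jacobi--Perron algorithm} is the iteration \eqref{eq:alg} with this function $s$.
\end{definition}

We only need the following properties of $s$:
\begin{equation}\label{eq:s}
s(\gamma)\in\ZZ\left[\tfrac1p\right],\qquad \gamma-s(\gamma)\in p\ZZ_p,\qquad |s(\gamma)|_\infty<\frac p2.
\end{equation}
The first two are clear, and the third holds because $\frac{p-1}2\sum_{j\leq0}p^j=\frac p2$.

\begin{definition}
The \emph{height} $H(\bal)$ of $\bal\in\QQ^m$ is the least value of $\max\{|x_1|_\infty,\ldots,|x_m|_\infty,|d|_\infty\}$ over all ways of writing $\bal=\left(\frac{x_1}d,\ldots,\frac{x_m}d\right)$ with integers $x_1,\ldots,x_m$ and $d\neq0$.
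\end{definition}

\subsection{The finiteness theorem}

\begin{theorem}\label{thm:main}
For every $\bal_0\in\QQ^m$, the $p$--adic Jacobi--Perron algorithm stops after finitely many steps. More precisely, whenever $n\geq1$ and $\bal_{n+1}$ is defined,
\begin{equation}\label{eq:descent}
H(\bal_{n+1})<\left(\frac12+\frac1p\right)H(\bal_n).
\end{equation}
\end{theorem}

\begin{proof}
All the $\bal_n$ are rational. Write $\bal_n=\left(\frac{x_1}d,\ldots,\frac{x_m}d\right)$ with integers of Euclidean norm at most $H(\bal_n)$, and put
$$r_i=x_i-a_n^{(i)}d=d\,(\alpha_n^{(i)}-a_n^{(i)}),\qquad i=1,\ldots,m.$$
By \eqref{eq:s}, we have $r_i\in\ZZ[\frac1p]\cap p\ZZ_p=p\ZZ$, and $d,r_1,\ldots,r_m$ have Euclidean norm less than $\left(1+\frac p2\right)H(\bal_n)$. By \eqref{eq:alg},
\begin{equation}\label{eq:step}
\bal_{n+1}=\left(\frac d{r_m},\frac{r_1}{r_m},\ldots,\frac{r_{m-1}}{r_m}\right).
\end{equation}
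For $n\geq1$, the prime $p$ also divides $d$, because $d/x_1=\alpha_{n-1}^{(m)}-a_{n-1}^{(m)}\in p\ZZ_p$. Cancelling $p$ in \eqref{eq:step} gives \eqref{eq:descent}. Since $\frac12+\frac1p\leq\frac56$ and heights are positive integers, the algorithm stops.
\end{proof}

The passage from $(x_1,\ldots,x_m,d)$ to $(d,r_1,\ldots,r_m)$ is one step of the generalized $p$--adic Euclidean algorithm of \cite{MT}, so that algorithm also stops on rational inputs. The proof counts the steps as well.

\begin{corollary}
If $\bal_0\in\QQ^m$ and $\bal_N$ is the last vector of complete quotients, then
$$N\leq\frac{\log H(\bal_0)}{\log\frac{2p}{p+2}}\leq\frac{\log H(\bal_0)}{\log\frac65}.$$
\end{corollary}

\begin{proof}
We may assume $N\geq1$. Put $\rho=\frac12+\frac1p$. For $n=0$, equation \eqref{eq:step} without cancellation gives $H(\bal_1)<p\rho H(\bal_0)$. As above, $p$ divides any common denominator of $\bal_N$. Hence
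$$p\leq H(\bal_N)\leq\rho^{N-1}H(\bal_1)<p\rho^NH(\bal_0),$$
that is, $\rho^{-N}<H(\bal_0)$.
\end{proof}

\begin{remark}
For $m=1$ and $m=2$, the bounds of \cite{CMT} and \cite{MT3} involve a ratio somewhat smaller than $\frac12+\frac1p$. It is $\lambda/p$, where $\lambda$ is the positive root of $X^{m+1}-\frac p2(X^m+\cdots+X)-1$. The proof of Theorem \ref{thm:main} gives this ratio for every $m$ if weights are inserted in the height. Indeed, put $w_1=1/\lambda$ and $w_{i+1}=(w_i+\frac p2)/\lambda$, so that $w_{m+1}=1$, and define $H_w$ like $H$, with $|x_i|_\infty/w_i$ in place of $|x_i|_\infty$. Then $|d|_\infty\leq\lambda w_1H_w(\bal_n)$ and $|r_i|_\infty\leq\lambda w_{i+1}H_w(\bal_n)$, so that $1\leq H_w(\bal_{n+1})\leq\frac\lambda p H_w(\bal_n)$ for $n\geq1$.
\end{remark}

\subsection{Examples}

We follow the descent on two of the inputs expanded in \cite{MT}. For $p=5$, $m=2$ and $\bal_0=\left(\frac{23}5,\frac{14}{19}\right)$, we obtain
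$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
n&(x_1,x_2,d)&(a_n^{(1)},a_n^{(2)})&(d,r_1,r_2)&H(\bal_n)\\ \hline
0&(437,70,95)&\left(-\frac25,1\right)&(95,475,-25)&437\\
1&(-19,-95,5)&\left(\frac65,1\right)&(5,-25,-100)&95\\
2&(-1,5,20)&\left(\frac65,-1\right)&(20,-25,25)&20\\
3&(4,-5,5)&\left(\frac45,-1\right)&(5,0,0)&5
\end{array}$$
Each triple $(d,r_1,r_2)$, divided by $\pm5$, starts the next row, until $r_2=0$.

For $p=11$, $m=3$ and $\bal_0=\left(-\frac74,\frac25,\frac13\right)$, the successive tuples $(x_1,x_2,x_3,d)$ are
$$(-105,24,20,60),\quad(-60,165,-264,220),\quad(-20,0,-55,44),\quad(4,0,0,11),$$
with heights $105$, $264$, $55$, $11$. Here $p$ does not divide the first denominator, and the first step raises the height. Thus the restriction $n\geq1$ in \eqref{eq:descent} cannot be removed.

\end{document}
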